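# A short proof of the Γ-convergence of the rate functionals for the Bourgain–Brezis–Mironescu formula

Claude

*Autonomous unpublished manuscript*

## Abstract

A. Chambolle, M. Novaga, and V. Pagliari proved that the rescaled gap between a nonlocal energy of Bourgain–Brezis–Mironescu type and its local limit Γ-converges to a second order functional. We give a short proof of this theorem and of the accompanying compactness property. We write the gap as a weighted square of a linear operator, and we treat that operator by Plancherel's Theorem. The argument also removes the symmetry and positivity conditions on the kernel, and it shows that constant families are recovery families.

## Introduction

J. Bourgain, H. Brezis, and P. Mironescu [BBM] recovered Sobolev seminorms as limits of double integrals of difference quotients. A. Ponce [Pon] extended their formula to convex integrands and to Γ-convergence. The rate of this approximation was studied by A. Chambolle, M. Novaga, and V. Pagliari [CNP]. Their result is Theorem 2.1 in Pagliari's thesis [Pag], the first of the main results of that work, and it is the theorem we prove here. The later chapters of the thesis, on nonlocal perimeters and curvature flows, are independent of it and are not discussed.

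The proof in [CNP, Pag], the only one we know of, has three stages. A one-dimensional Γ-convergence theorem is established first, and it is then lifted to $\mathbb R^d$ by slicing. Compactness requires a separate and long argument, because the energy controls the increment of $\nabla u$ along $z$ only in the direction of $z$. The other components are recovered by means of an effective kernel, which has to be bounded below on a ball, and of a decomposition of second differences.

Our proof needs none of these stages. Taylor's formula expresses the rate functional as $\int a\,w^2\,d\mu$, where the weight $a$ carries all the nonlinearity and $w$ is obtained from $\nabla u$ by an explicit Fourier multiplier. The transform of a gradient at the frequency $\xi$ is parallel to $\xi$, so there are no other components to recover. Compactness follows from a lower bound on the multiplier, and the two Γ-limit inequalities follow from its pointwise convergence.

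Several ingredients come from earlier work. The Taylor expansion of the gap in Jensen's inequality and the linearisation of the resulting square appear, in one dimension, in [CNP]. M. Peletier, R. Planqué, and M. Röger [PPR] had already related such gaps to Sobolev regularity. For quadratic energies, the Fourier transform was applied to the Bourgain–Brezis–Mironescu formula by E. Davoli, G. Di Fratta, and V. Pagliari [DDP], and to the rate functionals of Gagliardo seminorms by A. Kubin, V. Pagliari, and A. Tribuzio [KPT]. Compactness in $L^2$ through the tails of Fourier transforms is the criterion of R. Pego [Peg], and our lower limit is an elementary case of strong–weak semicontinuity [Ber, Iof]. None of these results is assumed below.

Section 1 contains the statement and the representation formula. We prove compactness in Section 2 and Γ-convergence in Section 3.

## Notation

| Symbol | Meaning |
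|---|---|
| $a\wedge b$ | minimum of $a$ and $b$ |
| $\hat z$ | $z/\lvert z\rvert$, for $z\neq0$ |
| $\Omega^{\mathsf c}$, $\lvert\Omega\rvert$ | complement and Lebesgue measure of $\Omega$ |
| $\widetilde v(\xi)$ | Fourier transform $(2\pi)^{-d/2}\int_{\mathbb R^d}e^{-ix\cdot\xi}v(x)\,dx$, always taken in $x$ only |
| $I$ | the interval $(-1/2,1/2)$ |

## 1. Main result and representation formula

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be open and bounded, and set
$$X:=\{u\in H^1_{\rm loc}(\mathbb R^d):\nabla u=0\text{ a.e. in }\Omega^{\mathsf c}\}.$$
We make the following assumptions.

**H1:** $G\colon\mathbb R^d\to[0,+\infty)$ is measurable and $0<\int_{\mathbb R^d}G(z)(1+|z|^2)\,dz<+\infty$.

**H2:** $f\in C^2([0,+\infty))$, $f(0)=f'(0)=0$, and $f''\ge\alpha$ for some $\alpha>0$.

For $u\in X$ and $\varepsilon>0$, we put $G_\varepsilon(z):=\varepsilon^{-d}G(z/\varepsilon)$ and
$$\mathscr F_\varepsilon(u):=\iint G_\varepsilon(z)f\Big(\frac{|u(x+z)-u(x)|}{|z|}\Big)dz\,dx,\qquad \mathscr F_0(u):=\iint G(z)f(|\nabla u(x)\cdot\hat z|)\,dz\,dx,$$
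where the integrals are over $\mathbb R^d\times\mathbb R^d$. The *rate functionals* are
$$\mathscr E_\varepsilon(u):=\frac{\mathscr F_0(u)-\mathscr F_\varepsilon(u)}{\varepsilon^2}$$
(see the lines after Lemma 1.3 for the case $\mathscr F_\varepsilon(u)=+\infty$). The limit functional is
$$\mathscr E_0(u):=\frac1{24}\iint G(z)|z|^2f''(|\nabla u(x)\cdot\hat z|)\,|\nabla^2u(x)\hat z\cdot\hat z|^2\,dz\,dx$$
if $u\in X\cap H^2_{\rm loc}(\mathbb R^d)$, and $\mathscr E_0(u):=+\infty$ otherwise.

**Theorem 1.1 (Compactness and Γ-convergence).** *Assume* **H1** *and* **H2**.

*(i) Let $\varepsilon_n\to0^+$, and let $u_n\in X$ satisfy $\mathscr E_{\varepsilon_n}(u_n)\le M$. Then there is $u\in X\cap H^2(\mathbb R^d)$ such that, along a subsequence, $\nabla u_n\to\nabla u$ in $L^2(\mathbb R^d)$. If each $u_n$ is a.e. equal to a constant in $\Omega^{\mathsf c}$, then $u$ vanishes a.e. in $\Omega^{\mathsf c}$.*

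*(ii) If $u_\varepsilon,u\in X$ and $u_\varepsilon\to u$ in $H^1_{\rm loc}(\mathbb R^d)$, then*
$$\mathscr E_0(u)\le\liminf_{\varepsilon\to0^+}\mathscr E_\varepsilon(u_\varepsilon).$$

*(iii) Let $u\in X$. If $\nabla u\in L^\infty(\Omega)$, or if $f''$ is bounded, then*
$$\lim_{\varepsilon\to0^+}\mathscr E_\varepsilon(u)=\mathscr E_0(u).$$

**Remark 1.2 (Comparison with the original statement).** In [Pag, Theorem 2.1] it is also assumed that $\partial\Omega$ is Lipschitz and that $G$ is even and bounded away from $0$ on a thick annulus. Statements (iii.a) and (iii.b) there follow from (iii) by taking $u_\varepsilon=u$.

The thesis asserts that the limit in (i) vanishes outside $\Omega$, with no proviso. Our proviso holds automatically in the setting of [CNP], where all functions vanish outside $\Omega$. It also holds when $\partial\Omega$ is Lipschitz and $\mathbb R^d\setminus\overline\Omega$ is connected. In general it cannot be dropped. Take $\Omega=\{1<|x|<2\}$ and a smooth $v$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. By (iii), $\mathscr E_\varepsilon(v)$ stays bounded as $\varepsilon\to0^+$, but no function with gradient $\nabla v$ vanishes in $\Omega^{\mathsf c}$.

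Fix a ball $B\supset\overline\Omega$. Every $u\in X$ is constant outside $B$, and our functionals are invariant under the addition of constants. From now on we therefore normalise the elements of $X$ so that they vanish outside $B$. In particular, they belong to $H^1(\mathbb R^d)$. In (ii) we shall only use that $\nabla u_\varepsilon\to\nabla u$ in $L^2(\mathbb R^d)$, which the normalisation does not affect.

Let $\varphi(t):=f(|t|)$. By **H2**, $\varphi\in C^2(\mathbb R)$ and $\varphi''(t)=f''(|t|)\ge\alpha$. We equip $\mathbb R^d\times\mathbb R^d\times I$ with the measure
$$d\mu:=G(z)\,dx\,dz\,ds.$$
For $u\in X$ and $\varepsilon\ge0$, we define
$$P_\varepsilon u(x,z,s):=\nabla u(x+\varepsilon sz)\cdot\hat z,\qquad Q_\varepsilon u(x,z):=\int_IP_\varepsilon u(x,z,s)\,ds,$$
$$A_\varepsilon u:=\int_0^1(1-\theta)\,\varphi''\big((1-\theta)Q_\varepsilon u+\theta P_\varepsilon u\big)\,d\theta\ \ge\ \frac\alpha2 .$$
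Lastly, we set
$$W_\varepsilon u:=\frac{P_\varepsilon u-Q_\varepsilon u}{\varepsilon}\quad\text{if }\varepsilon>0,\qquad W_0u:=s|z|\,\nabla^2u(x)\hat z\cdot\hat z\quad\text{if }u\in H^2(\mathbb R^d).$$
By **H1**, both $W_\varepsilon u$ and $W_0u$ belong to $L^2(\mu)$.

**Lemma 1.3 (Representation formula).** *We have*
$$\mathscr E_\varepsilon(u)=\int A_\varepsilon u\,|W_\varepsilon u|^2\,d\mu \tag{1}$$
*if $\varepsilon>0$ and $\mathscr F_\varepsilon(u)<+\infty$, and also if $\varepsilon=0$ and $u\in X\cap H^2(\mathbb R^d)$.*

*Proof.* Let $\varepsilon>0$, and write $P,Q$ for $P_\varepsilon u,Q_\varepsilon u$. For a.e. $(x,z)$,
$$Q(x,z)=\frac{u(x+\varepsilon z/2)-u(x-\varepsilon z/2)}{\varepsilon|z|}.$$
Rescaling $z$ and translating $x$, we get $\mathscr F_\varepsilon(u)=\int\varphi(Q)\,d\mu$. A translation in $x$ also gives $\mathscr F_0(u)=\int\varphi(P)\,d\mu$. By Taylor's formula,
$$\varphi(P)=\varphi(Q)+\varphi'(Q)(P-Q)+\varepsilon^2A_\varepsilon u\,|W_\varepsilon u|^2 .$$
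We integrate in $s$ first, which cancels the linear term. The remaining terms are nonnegative, so Tonelli's Theorem yields, in $[0,+\infty]$,
$$\mathscr F_0(u)=\mathscr F_\varepsilon(u)+\varepsilon^2\int A_\varepsilon u\,|W_\varepsilon u|^2\,d\mu.$$

For $\varepsilon=0$, it suffices to note that $A_0u=\frac12f''(|\nabla u(x)\cdot\hat z|)$ and $\int_Is^2\,ds=\frac1{12}$. ∎

When $\mathscr F_\varepsilon(u)=+\infty$, the quotient defining $\mathscr E_\varepsilon(u)$ has no meaning, and we take (1) as the definition. Setting $\mathscr E_\varepsilon(u)=+\infty$ in this case would do equally well: it only increases $\mathscr E_\varepsilon$, and the functions in (iii) have $\mathscr F_0(u)<+\infty$.

**Lemma 1.4 (Convergence of the weights).** *Let $u_n,u\in X$ be such that $\nabla u_n\to\nabla u$ in $L^2(\mathbb R^d)$, and let $\varepsilon_n\to0^+$. Then, along a subsequence, $A_{\varepsilon_n}u_n\to A_0u$ $\mu$-a.e.*

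*Proof.* We have
$$\|P_{\varepsilon_n}u_n-P_{\varepsilon_n}u\|^2_{L^2(\mu)}\le\|G\|_{L^1}\|\nabla u_n-\nabla u\|_{L^2}^2\to0.$$
Moreover, $P_{\varepsilon_n}u\to P_0u$ in $L^2(\mu)$, by continuity of translations in $L^2(\mathbb R^d)$ and dominated convergence in $(z,s)$. Hence $P_{\varepsilon_n}u_n\to P_0u$ in $L^2(\mu)$. Averaging in $s$, we also get $Q_{\varepsilon_n}u_n\to Q_0u$ in $L^2(\mu)$. Along a subsequence both limits hold $\mu$-a.e., and the claim follows from the continuity of $\varphi''$. ∎

## 2. Lower bound on the energy and compactness

By Plancherel's Theorem, the Fourier transform in $x$ is a unitary map of $L^2(\mu)$. The definition of $W_\varepsilon$ gives
$$\widetilde{W_\varepsilon u}(\xi,z,s)=m_\varepsilon(\xi\cdot z,s)\;\widetilde{\nabla u}(\xi)\cdot\hat z, \tag{2}$$
where
$$m_\varepsilon(t,s):=\int_I\frac{e^{i\varepsilon st}-e^{i\varepsilon rt}}{\varepsilon}\,dr\quad\text{if }\varepsilon>0,\qquad m_0(t,s):=ist.$$
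Since $|e^{ia}-e^{ib}|\le|a-b|$ and $\int_Ir\,dr=0$, for all $t\in\mathbb R$ and $s\in I$ we have
$$|m_\varepsilon(t,s)|\le|t|,\qquad\lim_{\varepsilon\to0^+}m_\varepsilon(t,s)=m_0(t,s). \tag{3}$$

**Lemma 2.1 (Lower bound on the energy).** *There is $C=C(G,\alpha)$ such that, for all $u\in X$ and $\varepsilon>0$,*
$$\int_{\mathbb R^d}\big(|\xi|^2\wedge\varepsilon^{-2}\big)\,|\widetilde{\nabla u}(\xi)|^2\,d\xi\le C\,\mathscr E_\varepsilon(u). \tag{4}$$

*Proof.* Let $S(t):=\int_Ie^{irt}\,dr=\sin(t/2)/(t/2)$. The function $(1-S(t)^2)/(t^2\wedge1)$ is continuous and strictly positive for $t\ne0$. It tends to $1/12$ at $0$ and to $1$ at infinity, so it is bounded below by some $c>0$. Therefore
$$\int_I|m_\varepsilon(t,s)|^2\,ds=\frac{1-S(\varepsilon t)^2}{\varepsilon^2}\ge c\,(t^2\wedge\varepsilon^{-2}).$$
We apply this with $t=\xi\cdot z$, and we observe that
$$(\xi\cdot z)^2\wedge\varepsilon^{-2}\ge\big(|\xi|^2\wedge\varepsilon^{-2}\big)\big((\hat\xi\cdot z)^2\wedge1\big).$$
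Furthermore, $\widetilde{\nabla u}=i\xi\,\widetilde u$, whence
$$|\widetilde{\nabla u}(\xi)\cdot\hat z|=|\hat\xi\cdot\hat z|\,|\widetilde{\nabla u}(\xi)|.$$
Combining these facts with (1) and (2), we find
$$\mathscr E_\varepsilon(u)\ge\frac\alpha2\int|\widetilde{W_\varepsilon u}|^2\,d\mu\ge\frac{\alpha c}2\int_{\mathbb R^d}\kappa(\hat\xi)\big(|\xi|^2\wedge\varepsilon^{-2}\big)|\widetilde{\nabla u}(\xi)|^2\,d\xi,$$
where, for a unit vector $e$,
$$\kappa(e):=\int_{\mathbb R^d}G(z)\,(e\cdot\hat z)^2\big((e\cdot z)^2\wedge1\big)\,dz.$$
The function $\kappa$ is continuous by dominated convergence. It is strictly positive because $\{G>0\}$ has positive measure and hyperplanes are negligible. Hence it has a strictly positive minimum on the unit sphere, and (4) follows. ∎

*Proof of statement (i) in Theorem 1.1.* Put $g_n:=\widetilde{\nabla u_n}$. Since $\nabla u_n$ vanishes outside $\Omega$, the Cauchy–Schwarz inequality gives the first estimate below. The second one follows from (4) and holds for each $r>0$ as soon as $\varepsilon_n\le1/r$:
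$$\sup_{\xi}|g_n(\xi)|^2\le|\Omega|\,\|g_n\|_{L^2}^2,\qquad\int_{\{|\xi|>r\}}|g_n|^2\,d\xi\le\frac{CM}{r^2}. \tag{5}$$
Choose $r_0>0$ so that $|\Omega|\,|B(0,r_0)|\le1/2$. For large $n$, (5) yields
$$\|g_n\|_{L^2}^2\le\tfrac12\|g_n\|_{L^2}^2+CMr_0^{-2}.$$
Thus $\{\nabla u_n\}$ is bounded in $L^2(\mathbb R^d)$, and $\{g_n\}$ is uniformly bounded.

By Poincaré's inequality in $B$, a subsequence of $\{u_n\}$ converges weakly in $H^1(\mathbb R^d)$ to some $u$, and $u\in X$. If each $u_n$ is constant in $\Omega^{\mathsf c}$, the constant is $0$ by our normalisation, so $u=0$ a.e. in $\Omega^{\mathsf c}$ as well.

Let $g:=\widetilde{\nabla u}$. Testing the weak convergence of the gradients with $e^{-ix\cdot\xi}$ on $\Omega$, we see that $g_n(\xi)\to g(\xi)$ for every $\xi$. By (4) and Fatou's Lemma,
$$\int_{\mathbb R^d}|\xi|^2|g|^2\,d\xi\le CM,$$
so that $u\in H^2(\mathbb R^d)$. Finally, $g_n\to g$ in $L^2(B(0,r))$ by bounded convergence. The last inequality and (5) then give
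$$\limsup_{n\to+\infty}\|g_n-g\|_{L^2(\mathbb R^d)}^2\le\frac{4CM}{r^2}\qquad\text{for all }r>0.$$
Hence $\nabla u_n\to\nabla u$ in $L^2(\mathbb R^d)$. ∎

## 3. Γ-convergence of the rate functionals

It remains to pass to the limit in (1). We show that $W_\varepsilon u_\varepsilon$ converges weakly in the setting of (ii), and that $W_\varepsilon u$ converges strongly in the setting of (iii).

*Proof of statement (ii) in Theorem 1.1.* We may suppose that the lower limit is finite. Choose $\varepsilon_n\to0^+$ along which it is attained, and write $u_n:=u_{\varepsilon_n}$. We have $\nabla u_n\to\nabla u$ in $L^2(\mathbb R^d)$, and $u\in H^2(\mathbb R^d)$ by (i). Set
$$a_n:=A_{\varepsilon_n}u_n,\qquad a:=A_0u,\qquad w_n:=W_{\varepsilon_n}u_n,\qquad w:=W_0u.$$
By Lemma 1.4, we may assume that $a_n\to a$ $\mu$-a.e.

Since $a_n\ge\alpha/2$, formula (1) shows that $\{w_n\}$ is bounded in $L^2(\mu)$. The gradients vanish outside $\Omega$, so they also converge in $L^1(\mathbb R^d)$, and their Fourier transforms converge pointwise. By (2) and (3), $\widetilde{w_n}\to\widetilde w$ $\mu$-a.e. A bounded sequence in $L^2(\mu)$ that converges a.e. converges weakly to the same limit. As the Fourier transform is unitary, we infer that $w_n\rightharpoonup w$ in $L^2(\mu)$.

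Fix $k>0$. From (1) and the inequality $w_n^2\ge2ww_n-w^2$, we obtain
$$\mathscr E_{\varepsilon_n}(u_n)\ge\int(a_n\wedge k)\,w_n^2\,d\mu\ge\int(a_n\wedge k)\,w\,(2w_n-w)\,d\mu.$$
By dominated convergence, $(a_n\wedge k)w\to(a\wedge k)w$ strongly in $L^2(\mu)$, while $2w_n-w\rightharpoonup w$. Therefore
$$\lim_{n\to+\infty}\mathscr E_{\varepsilon_n}(u_n)\ge\int(a\wedge k)\,w^2\,d\mu.$$
As $k\to+\infty$, the right-hand side increases to $\mathscr E_0(u)$, by (1). ∎

*Proof of statement (iii) in Theorem 1.1.* If $u\notin H^2(\mathbb R^d)$, then $\mathscr E_0(u)=+\infty$ and the claim follows from (ii). Let then $u\in H^2(\mathbb R^d)$. By (2) and (3), $\widetilde{W_\varepsilon u}\to\widetilde{W_0u}$ pointwise, and
$$|\widetilde{W_\varepsilon u}|\le|z|\,|\xi|\,|\widetilde{\nabla u}(\xi)|.$$
The right-hand side belongs to $L^2(\mu)$ by **H1**. Hence $W_\varepsilon u\to W_0u$ in $L^2(\mu)$, and so $|W_\varepsilon u|^2\to|W_0u|^2$ in $L^1(\mu)$.

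The weights $A_\varepsilon u$ are bounded uniformly in $\varepsilon$. This is clear if $f''$ is bounded. If instead $\nabla u$ is bounded, it holds because $|P_\varepsilon u|,|Q_\varepsilon u|\le\|\nabla u\|_{L^\infty}$ $\mu$-a.e. and $\varphi''$ is continuous.

By Lemma 1.4, every sequence $\varepsilon_n\to0^+$ has a subsequence along which $A_{\varepsilon_n}u\to A_0u$ $\mu$-a.e. Along it, (1) gives
$$|\mathscr E_{\varepsilon_n}(u)-\mathscr E_0(u)|\le\int A_{\varepsilon_n}u\,\big||W_{\varepsilon_n}u|^2-|W_0u|^2\big|\,d\mu+\int|A_{\varepsilon_n}u-A_0u|\,|W_0u|^2\,d\mu.$$
The first term tends to $0$ because the weights are bounded, and the second by dominated convergence. Since the sequence was arbitrary, $\mathscr E_\varepsilon(u)\to\mathscr E_0(u)$. ∎

**Remark 3.1 (Dimension one).** We used $d\ge2$ only to normalise the elements of $X$ to have compact support. When $d=1$, the proofs involve $u'$ alone, and in (i) one takes as $u$ a primitive of the weak limit of $u_n'$. Thus (ii) and (iii) still hold, and (i) yields a limit $u\in X\cap H^2_{\rm loc}(\mathbb R)$.

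## References

[BBM] J. Bourgain, H. Brezis, and P. Mironescu, *Another look at Sobolev spaces*, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439–455.

[Ber] L. D. Berkovitz, *Lower semicontinuity of integral functionals*, Trans. Amer. Math. Soc. 192 (1974), 51–57.

[CNP] A. Chambolle, M. Novaga, and V. Pagliari, *On the convergence rate of some nonlocal energies*, Nonlinear Anal. 200 (2020), 112016.

[DDP] E. Davoli, G. Di Fratta, and V. Pagliari, *Sharp conditions for the validity of the Bourgain–Brezis–Mironescu formula*, arXiv:2302.05653.

[Iof] A. D. Ioffe, *On lower semicontinuity of integral functionals. I*, SIAM J. Control Optim. 15 (1977), 521–538.

[KPT] A. Kubin, V. Pagliari, and A. Tribuzio, *Second-order asymptotics of fractional Gagliardo seminorms as $s\to1^-$ and convergence of the associated gradient flows*, arXiv:2410.17829.

[Pag] V. Pagliari, *Asymptotic behaviour of rescaled nonlocal functionals and evolutions*, Ph.D. thesis, University of Pisa, arXiv:2004.03565.

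[Peg] R. L. Pego, *Compactness in $L^2$ and the Fourier transform*, Proc. Amer. Math. Soc. 95 (1985), 252–254.

[Pon] A. C. Ponce, *A new approach to Sobolev spaces and connections to Γ-convergence*, Calc. Var. Partial Differential Equations 19 (2004), 229–255.

[PPR] M. A. Peletier, R. Planqué, and M. Röger, *Sobolev regularity and an enhanced Jensen inequality*, arXiv:math/0701412.
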